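\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,dsfont,tikz,fullpage,hyperref}

\newcommand{\kk}{\mathds{k}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Arc}{\mathcal{A}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\DPic}{\operatorname{DPic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\s}[1]{\langle #1\rangle}

\numberwithin{equation}{section}
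\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\begin{document}
\title{The derived Picard group of the graded module category of a generalized Weyl algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sierra and Won computed the Picard group of the category of graded modules over the first Weyl algebra and over the generalized Weyl algebras defined by a quadratic polynomial. We determine both the Picard group and the derived Picard group of this category for every generalized Weyl algebra $R(\sigma,f)$ with $R$ commutative noetherian and $f$ a nonzerodivisor. Up to shifts and line bundles, a derived autoequivalence is given by an automorphism of $R$ and a continuous family of braids, possibly reversed, indexed by $\Spec R$. For classical generalized Weyl algebras of any degree, the answer is built from a restricted product of mixed braid groups. We also compute both groups for $U(\mathfrak{sl}_2)$.
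\end{abstract}

\maketitle

\section{Introduction}

We work over a field $\kk$, and all algebras, categories and functors are $\kk$-linear. Let $R$ be a commutative noetherian algebra, $\sigma$ an automorphism of $R$, and $f\in R$ a nonzerodivisor. Bavula's generalized Weyl algebra (GWA) $A=R(\sigma,f)$ \cite{bav} is generated over $R$ by $x$ and $y$, with relations
\[
xr=\sigma(r)x,\qquad yr=\sigma^{-1}(r)y,\qquad xy=f,\qquad yx=\sigma^{-1}(f)\qquad(r\in R).
\]
It is $\ZZ$-graded, with $x$, $y$ and $R$ in degrees $1$, $-1$ and $0$. When $\kk$ is algebraically closed of characteristic zero, $R=\kk[z]$ and $\sigma(z)=z+1$, we call $A$ \emph{classical} and denote it by $A(f)$. Thus $A(z)$ is the first Weyl algebra.

Let $\gr A$ be the category of finitely generated graded right $A$-modules, and $\Pic(\gr A)$ its group of autoequivalences up to isomorphism. Write $\ZZ_\fin$ for a direct sum of countably many copies of $\ZZ/2$. Sierra proved the following for $\deg f=1$, and Won for $\deg f=2$.

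\begin{theorem}[{\cite[Corollary 5.11]{sierra}, \cite{won}}]\label{old}
If $f\in\kk[z]$ has degree one or two, then $\Pic(\gr A(f))$ is a semidirect product $\ZZ_\fin\rtimes D_\infty$.
\end{theorem}

We extend this theorem in two ways. We remove the restrictions on $\kk$, $R$, $\sigma$ and the degree of $f$. We also determine the derived Picard group $\DPic(\gr A)$, the group of standard autoequivalences of the derived category of graded modules, which contains $\Pic(\gr A)$ as a subgroup.

The answer can be drawn. For a prime $p$ of $R$, take a horizontal strip with a puncture at $n+\frac12$ for each $n$ such that $\sigma^n(f)\in p$. Label this puncture by the ideal $\sigma^n(f)R_p$. The projective module $A\s{n}$ is represented by the vertical arc at $n$. Every other simple arc from the bottom to the top represents a complex, as on the right below.

\begin{center}
\begin{tikzpicture}[scale=0.85]
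\draw[thick] (-0.7,0)--(3.7,0) (-0.7,2)--(3.7,2);
\foreach \i in {0,1,2,3} \draw (\i,0)--(\i,2);
\foreach \i in {0.5,1.5,2.5} \fill (\i,1) circle (2pt);
\begin{scope}[xshift=6.5cm]
\draw[thick] (-0.7,0)--(3.7,0) (-0.7,2)--(3.7,2);
\foreach \i in {0.5,1.5,2.5} \fill (\i,1) circle (2pt);
\draw plot[smooth] coordinates {(1,0) (0.2,0.5) (0.1,1.1) (0.55,1.4) (1,1) (1.45,0.6) (1.9,0.9) (1.8,1.5) (1,2)};
\end{scope}
\end{tikzpicture}
\end{center}

Let $\Gamma(A)$ be the group of pairs $(\phi,g)$, where $\phi$ is an automorphism of $R$ and $g$ gives, for each $p$, a label-preserving symmetry from the strip at $\phi^{-1}(p)$ to the strip at $p$, varying continuously with $p$. If there are finitely many punctures, a symmetry is a braid, possibly composed with a half-turn of the strip. Definitions \ref{symmetry} and \ref{braided} give the precise meaning. Let $\Gamma_0(A)$ be the subgroup of pairs that take vertical arcs to vertical arcs.

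\begin{theorem}\label{main}
Let $R$ be a commutative noetherian algebra, let $f$ be a nonzerodivisor, and let $A=R(\sigma,f)$. There are exact sequences
\begin{gather*}
1\to H^0(\Spec R,\ZZ)\times\Pic R\to\DPic(\gr A)\to\Gamma(A)\to1,\\
1\to\Pic R\to\Pic(\gr A)\to\Gamma_0(A)\to1 .
\end{gather*}
\end{theorem}

For a classical GWA these groups can be written out. Let $f$ be nonconstant, and let $Z\subset\kk$ be the union of the cosets of $\ZZ$ that contain a root of $f$. For $\lambda\in Z$, let $\mm(\lambda)=(m_1,\dots,m_r)$ list the multiplicities of the roots in $\lambda+\ZZ$, from left to right. Let $B_r=\langle s_1,\dots,s_{r-1}\rangle$ be the braid group, and put
\[
\widehat B_r=B_r\rtimes\langle\iota\rangle,\qquad \iota^2=1,\qquad \iota s_i\iota=s_{r-i}.
\]
This group acts on $r$-tuples, $s_i$ by an adjacent transposition and $\iota$ by reversal. Let $\widehat B(\lambda)$ be the stabilizer of $\mm(\lambda)$. Let $\prod'_{\lambda}\widehat B(\lambda)$ be the group of families whose component at $\lambda$ lies in the braid group for all but finitely many $\lambda$.

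Let $G$ be the group of maps $\lambda\mapsto\pm\lambda+b$ that preserve $Z$ and preserve $\mm$ up to reordering. Let $G_0\subseteq G$ consist of the translations that preserve $\mm$ and the reflections that reverse it. Each of $G$ and $G_0$ is isomorphic to $\ZZ$ or $D_\infty$.

\begin{theorem}\label{classical}
Let $A(f)$ and $A(f')$ be classical GWAs, with $f$ and $f'$ nonconstant.
\begin{enumerate}
\item $\DPic(\gr A(f))\cong\ZZ\times\bigl(\prod'_{\lambda\in Z}\widehat B(\lambda)\rtimes G\bigr)$.
\item $\Pic(\gr A(f))\cong\bigl(\bigoplus_{\lambda\in Z_0}\ZZ/2\bigr)\rtimes G_0$, where $Z_0$ is the set of $\lambda\in Z$ for which $\mm(\lambda)$ is a palindrome, and $G_0$ permutes the summands.
\item The graded module categories of $A(f')$ and $A(f)$ are derived equivalent if and only if some affine bijection of $\kk$ carries $Z'$ onto $Z$ and carries $\mm'$ to $\mm$ up to reordering.
\end{enumerate}
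\end{theorem}

Part (2) contains Theorem \ref{old}. Part (1) is already informative for quadratic $f$: the derived Picard group is $\ZZ\times\Pic(\gr A(f))$ unless the roots differ by a nonzero integer, in which case it is uncountable. Over a base of higher dimension, continuity imposes further conditions, as our last result shows.

\begin{theorem}\label{sl2}
Let $\kk$ be algebraically closed of characteristic zero, and grade $U=U(\mathfrak{sl}_2)$ by the root lattice. Then
\[
\Pic(\gr U)\cong D_\infty,\qquad \DPic(\gr U)\cong\ZZ\times(L\rtimes D_\infty).
\]
Here $L$ is the additive group of families of integers $(e_{mn})_{m<n}$ such that, for each $a\in\ZZ$, only finitely many $e_{mn}$ with $m<a\le n$ are nonzero.
\end{theorem}

The closest earlier work, besides \cite{sierra,won}, is that of Shipman \cite{shipman}, who classified classical GWAs up to graded equivalences commuting with the shift, and of Ferraro, Gaddis and Won \cite{fgw}, who studied the graded module categories of simple GWAs of dimension two. The use of the associated $\ZZ$-algebra and its inner automorphisms comes from \cite{sierra}. Braid group actions on derived categories go back to Khovanov--Seidel \cite{ks} and Rouquier--Zimmermann \cite{rz}, and our mutation is an analogue of the exchange of two factors in the work of Iyama and Wemyss \cite{iw}. With finitely many punctures, the fibre of our category at $p$ is a gentle algebra. Opper \cite{opper} related the autoequivalences of such algebras to mapping class groups. This suggested the picture above, although our proofs do not use his results. We shorten complexes by adapting a method of Hara and Wemyss \cite{hw}, and we prove faithfulness using positive braids, in the spirit of \cite{bt,am}.

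We do not treat GWAs of higher rank, nor the degenerate case in which $f$ is a zerodivisor. Every triangle equivalence between our derived categories agrees on projective modules with a standard one, but we do not ask whether the two are isomorphic.

Section \ref{sec:prelim} describes graded modules in terms of chains and defines symmetries. Section \ref{sec:mut} constructs the braid action. In Section \ref{sec:local} we work over a local ring, classify the exceptional complexes by arcs, and deduce that every equivalence is a symmetry. In Section \ref{sec:global} we glue over $\Spec R$ and prove the three theorems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graded modules and derived equivalences}
We write $\Gr A$ for the category of all graded right modules, and set $M\s{n}_j=M_{j-n}$. For a small linear category $\CC$, let $D(\CC)$ be the derived category of right $\CC$-modules. We identify objects of $\CC$ with representable modules. The compact objects of $D(\CC)$ are the perfect complexes. An equivalence $D(\CC')\to D(\CC)$ is \emph{standard} if it is the derived tensor product with a complex of bimodules. Standard equivalences are taken up to isomorphism of these complexes, and they are closed under composition and inversion.

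\begin{theorem}[{Rickard \cite{rickard}, Keller \cite[\S\S7, 9]{keller}}]\label{rk}
\leavevmode
\begin{enumerate}
\item Let $\{T_a\}$ be a set of compact generators of $D(\CC)$ with $\Hom(T_a,T_b[m])=0$ for $m\ne0$. Every isomorphism from $\CC'$ to the full subcategory $\{T_a\}$ extends to a unique standard equivalence $D(\CC')\to D(\CC)$.
\item A standard equivalence $F$ determines an isomorphism $\phi$ from the center of $\CC'$ to the center of $\CC$, such that $F(r\xi)=\phi(r)F(\xi)$ for every central $r$ and every morphism $\xi$.
\end{enumerate}
\end{theorem}

In (2), both centers are identified with the endomorphism ring of the bimodule complex. Following \cite{rz,yek}, we define $\DPic(\gr A)$ as the group of standard autoequivalences of $D(\Gr A)$, where $\Gr A$ is viewed as the category of modules over $\{A\s{n}\}_{n\in\ZZ}$. By Morita theory, $\Pic(\gr A)$ is the subgroup of those $F$ for which every $F(A\s{n})$ is a projective module.

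\subsection{Generalized Weyl algebras and chains}
An \emph{interval} is a nonempty set $I$ of consecutive integers, possibly infinite. A \emph{chain} on $I$ is a family $\ff=(f_n)$ of nonzerodivisors of $R$, indexed by those $n$ for which $n,n+1\in I$. Let $\CC(\ff)$ be the $R$-linear category with objects $P_n$ for $n\in I$, generators $y_n\colon P_n\to P_{n+1}$ and $x_n\colon P_{n+1}\to P_n$, and relations
\[
x_ny_n=f_n,\qquad y_nx_n=f_n.
\]
Each $\Hom(P_a,P_b)$ is free of rank one over $R$, generated by the monotone path from $a$ to $b$. The center of $\CC(\ff)$ is $R$. We abbreviate $D(\CC(\ff))$ to $D(\ff)$.

For $A=R(\sigma,f)$, let $r\in R$ act on $P_n=A\s{n}$ as left multiplication by $\sigma^{-n}(r)$. Left multiplication by $y$ and $x$ gives $y_n$ and $x_n$. Hence $\Gr A$ is the category of $\CC(\ff)$-modules for the chain $f_n=\sigma^n(f)$ on $\ZZ$.

\begin{lemma}\label{recognize}
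Let $(T_n)_{n\in I}$ be objects of an $R$-linear category. Suppose that $\End(T_n)=R$ and that each $H_{ab}=\Hom(T_a,T_b)$ is an invertible $R$-module. Then $P_n\mapsto T_n$ extends to an $R$-linear isomorphism of $\CC(\ff)$ with the full subcategory $\{T_n\}$ if and only if:
\begin{enumerate}
\item each $H_{n,n+1}$ is free;
\item composition $H_{bc}\otimes H_{ab}\to H_{ac}$ is onto whenever $b$ lies between $a$ and $c$;
\item composition $H_{n+1,n}\otimes H_{n,n+1}\to R$ has image $f_nR$.
\end{enumerate}
Moreover, an $R$-linear standard autoequivalence $F$ of $D(\ff)$ with $FP_n\cong P_n$ for all $n$ is the identity.
\end{lemma}

\begin{proof}
The conditions are clearly necessary. If they hold, choose a generator $y_n$ of $H_{n,n+1}$. Composition with $y_n$ is a surjection $H_{n+1,n}\to f_nR$ of invertible modules, so it is bijective. Thus there is a unique $x_n$ with $x_ny_n=f_n$, and it generates $H_{n+1,n}$. From $y_nx_ny_n=f_ny_n$ we get $y_nx_n=f_n$. By (2), the resulting functor is fully faithful.

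For the last claim, choose the isomorphisms $FP_n\cong P_n$ one at a time along $I$ so that they intertwine $F(y_n)$ and $y_n$. By uniqueness they also intertwine $F(x_n)$ and $x_n$. Now apply Theorem \ref{rk}(1).
\end{proof}

If $R$ is local, we call a chain \emph{reduced} when none of its entries is a unit. For a reduced chain,
\begin{equation}\label{between}
\Hom(P_b,P_c)\circ\Hom(P_a,P_b)=\Hom(P_a,P_c)\iff b\text{ lies weakly between }a\text{ and }c .
\end{equation}

Let $\ff$ be a chain on $\ZZ$ and let $p\in\Spec R$. Define $I_p$ by identifying $n$ with $n+1$ whenever $f_n\notin p$. Numbering the classes consecutively makes $I_p$ an interval. The entries $f_n\in p$ form a reduced chain $\ff_p$ on $I_p$ over $R_p$, and $\CC(\ff)\otimes R_p$ is equivalent to $\CC(\ff_p)$. We identify $D(\ff_p)$ with the subcategory of $D(\ff)$ on which $R\setminus p$ acts invertibly. Localization $M\mapsto M_p$ is left adjoint to the inclusion. Consequently an $R$-linear equivalence $F$ restricts to equivalences $F_p$ with $F_p(M_p)\cong(FM)_p$. For compact $M$ we have $\Hom(M,N)_p=\Hom(M_p,N_p)$.

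\subsection{Braids and arcs}
Let $B(I)$ be the braid group with a generator $s_i$ for each $i$ such that $i\pm1\in I$. It acts on chains, with $s_i$ exchanging $f_{i-1}$ and $f_i$. It also acts on the free group on symbols $\gamma_n$, $n\in I$, by
\begin{equation}\label{artin}
s_i(\gamma_i)=\gamma_{i-1}\gamma_i^{-1}\gamma_{i+1},\qquad s_i^{-1}(\gamma_i)=\gamma_{i+1}\gamma_i^{-1}\gamma_{i-1},\qquad s_i(\gamma_n)=\gamma_n\quad(n\ne i).
\end{equation}
On the elements $\gamma_n^{-1}\gamma_{n+1}$ this is Artin's faithful action. An \emph{arc} is an element of
\[
\Arc(I)=\{\beta\gamma_n:\beta\in B(I),\ n\in I\}.
\]
Topologically, $\gamma_n$ is the upward vertical arc at $n$ in a strip punctured halfway between consecutive elements of $I$, with endpoints free to slide along the edges. The generator $s_i$ is the half twist of the two punctures next to $\gamma_i$.

Homotopic simple arcs are isotopic, and an isotopy of arcs extends to the surface. So a braid fixing an arc is a product of braids on its two sides; see \cite[\S\S1.2.7, 9.1]{fm}. In our notation,
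\begin{equation}\label{stab}
\beta\gamma_m=\gamma_n\iff m=n\ \text{ and }\ \beta\in\langle s_i:i\ne n\rangle .
\end{equation}
We need two more standard facts \cite[Chapters 4 and 6]{kt}. Every braid is $bc^{-1}$ with $b,c$ positive. If a positive word $w$ is reduced in the symmetric group but $ws_i$ is not, then $w=w's_i$ in the braid group for some positive $w'$.

An \emph{isometry} $\pi\colon J\to I$ of intervals is a map $a\mapsto\pm a+c$. It induces a homomorphism $b\mapsto b^\pi$ from $B(J)$ to $B(I)$, with $s_i^\pi=s_{\pi(i)}$.

\begin{definition}\label{symmetry}
Let $\ff'$ and $\ff$ be reduced chains on $I'$ and $I$ over a local ring. A \emph{symmetry} $\ff'\to\ff$ is a bijection $g\colon\Arc(I')\to\Arc(I)$ with the following property. For every finite interval $J\subseteq I'$ there are $\beta\in B(I)$ and an isometry $\pi\colon J\to I$ such that:
\begin{enumerate}
\item[(S1)] $g(b\gamma_a)=\beta b^\pi\gamma_{\pi(a)}$ for all $b\in B(J)$ and $a\in J$;
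\item[(S2)] if $a,a+1\in J$, then the entry of $\beta^{-1}\ff$ between $\pi(a)$ and $\pi(a+1)$ is a unit multiple of $f'_a$.
\end{enumerate}
We call $g$ \emph{straight} if it sends each $\gamma_a$ to some $\gamma_n$.
\end{definition}

If $I'$ is finite we may take $J=I'$, and then \eqref{stab} shows that $\pi$ is onto. So for $I'=I=\{0,\dots,r\}$ with $r\geq1$, the symmetries are the elements of $\widehat B_r$ that carry $\ff'$ to $\ff$ up to units, where $\iota$ acts by $\pi(a)=r-a$. Distinct elements give distinct bijections: the image of $\gamma_0$ determines $\pi$, and Artin's action is faithful. Infinite intervals also occur, for example for the Weyl algebra in positive characteristic.

\section{Mutation functors}\label{sec:mut}

In this section $\ff$ is any chain. Suppose that $\Hom(V,U)$ and $\Hom(V,W)$ are free of rank one. We write $[U,V,W]$ for the homotopy pushout of generators $U\leftarrow V\to W$, that is, the cone of $V\to U\oplus W$.

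\begin{proposition}\label{mutation}
If $i\pm1\in I$, there is an $R$-linear standard equivalence $\Theta_i\colon D(s_i\ff)\to D(\ff)$ with
\[
\Theta_iP_i\cong E:=[P_{i-1},P_i,P_{i+1}],\qquad \Theta_iP_n\cong P_n\quad(n\ne i).
\]
The structure maps $P_{i\pm1}\to E$ generate their Hom modules. The object $\Theta_i^{-1}P_i$ is the complex $P_{i-1}\oplus P_{i+1}\to P_i$ in degrees $0$ and $1$, whose components are generators.
\end{proposition}

\begin{proof}
For $n\le i$, the map $\Hom(P_n,P_i)\to\Hom(P_n,P_{i+1})$ is bijective. For $n<i$, so is $\Hom(P_{i-1},P_n)\to\Hom(P_i,P_n)$. Using these facts and their mirror images, we find that the structure maps induce isomorphisms
\begin{align*}
\Hom(P_n,P_{i-1})&\cong\RHom(P_n,E)\quad(n\le i),&\RHom(E,P_n)&\cong\Hom(P_{i+1},P_n)\quad(n<i),\\
\Hom(P_n,P_{i+1})&\cong\RHom(P_n,E)\quad(n\ge i),&\RHom(E,P_n)&\cong\Hom(P_{i-1},P_n)\quad(n>i).
\end{align*}
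The first of these shows that $\RHom(P_{i-1},E)\to\RHom(P_i,E)$ is an isomorphism. Hence $\RHom(E,E)\cong\RHom(P_{i+1},E)\cong R$.

Replacing $P_i$ by $E$ therefore gives compact generators with no morphisms of nonzero degree. The displayed isomorphisms verify conditions (1) and (2) of Lemma \ref{recognize}. A generator $E\to P_{i-1}$ restricts to $x_{i-1}x_i$ on $P_{i+1}$. Its restriction $c\in R$ to $P_{i-1}$ satisfies $cx_{i-1}=x_{i-1}x_iy_i$, so $c=f_i$. Symmetrically, the generators $P_{i+1}\to E\to P_{i+1}$ compose to $f_{i-1}$. Thus (3) holds for $s_i\ff$, and Theorem \ref{rk} gives $\Theta_i$. The last claim follows by applying $\Theta_i^{-1}$ to the triangle defining $E$.
\end{proof}

Let $\TT=(T_n)$ be a sequence of objects whose Hom modules are free of rank one. Define $\TT s_i$ by replacing $T_i$ with $[T_{i-1},T_i,T_{i+1}]$. Define $\TT s_i^{-1}$ by replacing $T_i$ with the homotopy pullback of generators $T_{i-1}\to T_i\leftarrow T_{i+1}$. Up to isomorphism, these operations commute with $R$-linear triangle equivalences, with localization, and with reindexing by an isometry. In particular, let $\Theta_\beta$ be the composite of the functors $\Theta_i^{\pm1}$ along a word $\beta$, and let $\PP=(P_n)$. By induction on the word, $(\Theta_\beta P_n)_n\cong\PP\beta$.

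\begin{proposition}\label{braid}
The equivalence $\Theta_\beta\colon D(\beta^{-1}\ff)\to D(\ff)$ depends only on $\beta\in B(I)$. Furthermore,
\begin{equation}\label{twostep}
\Theta_i\Theta_{i+1}P_{i+1}\cong[P_{i-1},P_i,P_{i+2}],\qquad \Theta_i\Theta_{i-1}P_{i-1}\cong[P_{i-2},P_i,P_{i+1}].
\end{equation}
\end{proposition}

\begin{proof}
By the last part of Lemma \ref{recognize}, it suffices to check the braid relations on the sequence $\PP$. Distant generators clearly commute. For adjacent ones, take the indices to be $0,1,2,3$ and put $E=[P_0,P_1,P_2]$. Pasting pushout squares gives
\[
\PP s_1s_2=(P_0,E,E',P_3),\qquad E'=[E,P_2,P_3]\cong[P_0,P_1,P_3].
\]
The structure map $E\to E'$ is a generator by Proposition \ref{mutation}. The composite $P_2\to E\to P_0$ of generators is a generator, by Lemma \ref{recognize}(2) for $\PP s_1$. Pasting again gives $[P_0,E,E']\cong[P_0,P_2,P_3]$, so
\[
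\PP s_1s_2s_1\cong(P_0,[P_0,P_2,P_3],[P_0,P_1,P_3],P_3).
\]
The right side is invariant under the reflection $n\mapsto3-n$, so it also equals $\PP s_2s_1s_2$. The formula for $E'$ and its mirror image give \eqref{twostep}.
\end{proof}

For an arc $\alpha=\beta\gamma_n$, define
\[
X_\alpha=\Theta_\beta P_n\in D(\ff).
\]
By \eqref{stab}, this depends only on $\alpha$. We record a consequence of the compatibilities above. If $\pi\colon J\to I$ is an isometry and $T_a\cong X_{\beta\gamma_{\pi(a)}}$ for $a\in J$, then
\begin{equation}\label{transport}
(\TT b)_a\cong X_{\beta b^\pi\gamma_{\pi(a)}}\qquad(b\in B(J),\ a\in J).
\end{equation}

Now let $I=\ZZ$ and $p\in\Spec R$. For $\alpha\in\Arc(\ZZ)$, let $\alpha_p$ be the word obtained by replacing each index with its class in $I_p$. This amounts to forgetting punctures.

\begin{lemma}\label{forget}
The map $\alpha\mapsto\alpha_p$ takes $\Arc(\ZZ)$ onto $\Arc(I_p)$, and $(X_\alpha)_p\cong X_{\alpha_p}$.
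\end{lemma}

\begin{proof}
We claim that for each $\beta\in B(\ZZ)$ there are $\bar\beta\in B(I_p)$ and a nondecreasing surjection $\rho\colon\ZZ\to I_p$ such that, for all $n$,
\[
(\Theta_\beta P_n)_p\cong\Theta_{\bar\beta}P_{\rho(n)},\qquad(\beta\gamma_n)_p=\bar\beta\gamma_{\rho(n)}.
\]
This is clear for $\beta=1$. Consider the passage from $\beta$ to $\beta s_i^{\epsilon}$, where $\epsilon=\pm1$. If $\rho(i-1)$, $\rho(i)$ and $\rho(i+1)$ are distinct, replace $\bar\beta$ by $\bar\beta s_{\rho(i)}^{\epsilon}$. If $\rho(i)=\rho(i\pm1)$, then one map in the pushout or pullback becomes invertible at $p$, and the matching letters in \eqref{artin} cancel. In that case keep $\bar\beta$ and redefine $\rho(i)$ as $\rho(i\mp1)$. This proves the claim.

Moves of the second kind can shrink any finite fibre of $\rho$ to a point, after which a move of the first kind applies. So every $\bar\beta$ occurs, which gives surjectivity.
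\end{proof}

\section{The derived category over a local ring}\label{sec:local}

In this section $R$ is local with residue field $\kappa$, and all chains are reduced. The $P_n$ are pairwise nonisomorphic and have local endomorphism rings. Hence every perfect complex has a unique minimal model, whose differential lies in the radical.

We say that $P_n$ \emph{occurs in degree $m$} in $X$ if it is a summand of the degree $m$ term of this model. Equivalently, $\Hom(X,S_n[-m])\ne0$, where $S_n$ is the simple quotient of $P_n$. Statements about the degrees in which $X$ lies also refer to the minimal model. We say that $X$ is \emph{supported in $J$} if only the $P_n$ with $n\in J$ occur. Filtering $X$ by its terms gives the following rule for a triangle equivalence $F$.
\begin{enumerate}
\item[(O)] If $P_n$ occurs in degree $m$ in $FX$, then there are $l$ and $m'$ such that $P_l$ occurs in degree $m'$ in $X$ and $P_n$ occurs in degree $m-m'$ in $FP_l$.
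\end{enumerate}
Together with Proposition \ref{mutation}, it yields:
\begin{enumerate}
\item[(O1)] If $X$ lies in degrees $\ge u$, then so does $\Theta_i^{-1}X$, and $P_i$ does not occur in degree $u$ in $\Theta_i^{-1}X$.
\item[(O2)] If $X$ lies in degrees $\le v$ and $P_i$ does not occur in degree $v$, then $\Theta_i^{-1}X$ lies in degrees $\le v$.
\end{enumerate}
Both statements also hold for $\Theta_i$, with the inequalities reversed.

\subsection{Exceptional complexes}
Call a perfect complex $X$ \emph{exceptional} if $R\to\RHom(X,X)$ is an isomorphism. Let $q$ be a minimal prime of $R$. It contains no $f_n$, so $D(\ff_q)=D(R_q)$, and an exceptional $X$ has $X_q\cong R_q[-d]$ for some $d$. We call $d$ the \emph{degree} of $X$. The next lemma shows in particular that it does not depend on $q$. Each $X_\alpha$ is exceptional of degree zero, and an $R$-linear triangle equivalence changes the degrees of all exceptional complexes by the same amount.

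The lemma says that an exceptional complex does not cross the outermost vertical arcs.

\begin{lemma}\label{ends}
Let $X$ be exceptional of degree $d$ and supported in $\{0,\dots,r\}$. For $e\in\{0,r\}$,
\[
\RHom(P_e,X)\cong R[-d],\qquad\RHom(X,P_e)\cong R[d].
\]
\end{lemma}

\begin{proof}
Take $X$ minimal. Let $V_n$ be the graded $\kappa$-vector space of multiplicities of $P_n$, and let $V=\bigoplus V_n$. Write
\[
\End_\kappa(V)=\fn_-\oplus\fl\oplus\fn_+,
\]
where $\fl=\bigoplus\End_\kappa(V_n)$, and $\fn_+$ and $\fn_-$ strictly raise and lower $n$. Put $\fp_\pm=\fl\oplus\fn_\pm$.

By \eqref{between}, the dg algebra $\End^\bullet(X)\otimes\kappa$ has underlying space $\End_\kappa(V)$. Its product is the usual one on $\fp_+$ and on $\fp_-$, while $\fn_+\fn_-=\fn_-\fn_+=0$. The differential of $X$ reduces to $\partial_++\partial_-$, with $\partial_\pm\in\fn_\pm$ and $\partial_\pm^2=0$. Again by \eqref{between},
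\[
\Hom^\bullet(P_0,X)\otimes\kappa=(V,\partial_+),\qquad\Hom^\bullet(P_r,X)\otimes\kappa=(V,\partial_-),
\]
and $\Hom^\bullet(X,P_r)\otimes\kappa$ and $\Hom^\bullet(X,P_0)\otimes\kappa$ are the duals of these complexes.

Let $h_\pm$ be the total dimension of the cohomology of $(V,\partial_\pm)$. Localizing at $q$ shows that $V$ has Euler characteristic $\pm1$, so $h_\pm\ge1$. It suffices to prove that $h_++h_-\le2$. Indeed, each of the four complexes in the lemma is then a shift of $R$, and the shift can be read off at $q$.

Let $\fz_\pm\subseteq\fl$ be the projection of $\{\xi\in\fp_\pm:[\partial_\pm,\xi]=0\}$, where brackets are graded commutators. An element of $\fl$ lies in $\fz_+\cap\fz_-$ exactly when it is the projection of a cocycle of $\End^\bullet(X)\otimes\kappa$. Coboundaries project to zero. Since $X$ is exceptional, it follows that
\begin{equation}\label{upper}
\dim(\fz_+\cap\fz_-)\le1 .
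\end{equation}

We next bound $\dim\fz_+$ from below. Give $\End_\kappa(V)$ its usual product and the nondegenerate form $(\xi,\eta)\mapsto\operatorname{str}(\xi\eta)$, where $\operatorname{str}$ is the supertrace. Then $\fp_+^\perp=\fn_+$, so the form induces a nondegenerate form on $\fl=\fp_+/\fn_+$. Let $K$ be the kernel of $[\partial_+,-]$. This operator is skew-adjoint in the graded sense and has square zero. So $K^\perp$ is its image, and $K^\perp\subseteq K$. Hence
\[
(\fp_+\cap K)^\perp\cap\fp_+=\fn_++(K^\perp\cap\fp_+)\subseteq\fn_++(K\cap\fp_+).
\]
Thus, inside $\fl$, we have $\fz_+^\perp\subseteq\fz_+$.

The complex $(V,\partial_+)$ is filtered by the subspaces $\bigoplus_{n\ge j}V_n$. Like any finite-dimensional filtered complex, it is a direct sum of one-dimensional filtered complexes and acyclic two-dimensional ones. There are $h_+$ summands of the first kind. The projections $e_j$ onto these lie in $\fp_+\cap K$ and satisfy $\operatorname{str}(e_je_l)=\pm\delta_{jl}$. Their images in $\fz_+$ are therefore linearly independent modulo $\fz_+^\perp$. So
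\[
\dim\fz_+\ge h_++\dim\fz_+^\perp=h_++\dim\fl-\dim\fz_+ .
\]
The same holds for $\fz_-$. Adding the two inequalities gives
\[
\dim(\fz_+\cap\fz_-)\ge\dim\fz_++\dim\fz_--\dim\fl\ge\tfrac12(h_++h_-),
\]
and \eqref{upper} finishes the proof.
\end{proof}

\begin{proposition}\label{straighten}
Let $T$ be a finite direct sum of exceptional complexes of degree zero, supported in a finite interval $J$, with $\Hom(T,T[m])=0$ for $m\ne0$. Then $\Theta_\beta^{-1}T$ is a projective module for some $\beta\in B(J)$. We may take $\beta$ to be a word in those $s_l^{\pm1}$ for which $P_l$ is not a summand of $T$.
\end{proposition}

\begin{proof}
Say $J=\{0,\dots,r\}$. By Lemma \ref{ends}, we may add $P_0\oplus P_r$ to $T$. Let $N$ be the set of $l$ for which $P_l$ is a summand of $T$. If $i\in J\setminus N$, then $\Theta_i^{\pm1}T$ is still supported in $J$, has no self-extensions, and has each $P_l$ with $l\in N$ as a summand.

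Suppose that $T$ lies in degrees $[u,v]$ with $u<0\le v$, and that $P_i$ occurs in degree $u$. Then $i\notin N$, because the projection $T\to P_i[-u]$ is nonzero by minimality. Also, $P_i$ does not occur in degree $v$. Otherwise $T^u\to P_i\to T^v$ would define a chain map $T\to T[v-u]$ that is not in the radical, and hence is not null-homotopic. By (O1) and (O2), $\Theta_i^{-1}T$ again lies in degrees $[u,v]$.

Repeat this step as long as the term in degree $u$ is nonzero. We obtain indices $i_1,i_2,\dots$ and complexes $\Theta_{w_m}^{-1}T$, where $w_m=s_{i_1}\cdots s_{i_m}$. We claim that every $w_m$ is reduced in the symmetric group. If not, let $w_{m+1}=w_ms_i$ be the first that is not. Then $w_m=w's_i$ with $w'$ positive. By (O1), $\Theta_{w'}^{-1}T$ lies in degrees $\ge u$, and so $P_i$ does not occur in degree $u$ in
\[
\Theta_i^{-1}\Theta_{w'}^{-1}T\cong\Theta_{w_m}^{-1}T.
\]
This contradicts the choice of $i=i_{m+1}$.

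The process therefore stops after at most $\binom r2$ steps, with a complex in degrees $[u+1,v]$. If $v>0$, the same argument with $\Theta_i$ in place of $\Theta_i^{-1}$ lowers $v$ without lowering $u$. Induction on $v-u$ completes the proof.
\end{proof}

\begin{lemma}\label{faithful}
Let $J$ be a finite interval, let $\Lambda=\bigoplus_{n\in J}P_n$, and let $\beta\in B(J)$. If $\Theta_\beta\Lambda$ is a projective module, then $\beta=1$.
\end{lemma}

\begin{proof}
For positive $b\in B(J)$, put $Y_b=\Theta_b^{-1}\Lambda$. It lies in degrees $\ge0$ by (O1). We claim that $P_i$ is absent from degree $0$ of $Y_b$ if and only if $b=b's_i$ for some positive $b'\in B(J)$. Here $s_i$ is any generator of $B(J)$.

One implication is (O1). For the other, we induct on the length of $b$, the case $b=1$ being vacuous. Write $b=b_1s_j$, and assume that $j\ne i$. Then both $P_i$ and $P_j$ are absent from degree $0$ of $Y_b$. By (O), $P_i$ is absent from degree $0$ of $Y_{b_1}=\Theta_jY_b$. So $b_1=b_2s_i$ by induction, and we are done if $|i-j|>1$.

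If $|i-j|=1$, apply (O) to $Y_{b_2}=\Theta_i\Theta_jY_b$. By \eqref{twostep}, $P_j$ occurs in $\Theta_i\Theta_jP_l$ only for $l=i$, and then only in degree $0$. Hence $P_j$ is absent from degree $0$ of $Y_{b_2}$. So $b_2=b_3s_j$, and
\[
b=b_3s_js_is_j=b_3s_is_js_i.
\]
This proves the claim.

Now write $\beta=bc^{-1}$ with $b,c$ positive and of least total length. The projective module $\Theta_\beta\Lambda$ is supported in $J$ and has $|J|$ nonisomorphic indecomposable summands, so it is isomorphic to $\Lambda$. Thus $Y_b\cong Y_c$. By the claim, any generator that can end $b$ can end $c$, and conversely. Minimality forces $b=c=1$.
\end{proof}

\begin{theorem}\label{arcs}
The map $\alpha\mapsto X_\alpha$ is a bijection from $\Arc(I)$ to the set of isomorphism classes of exceptional complexes of degree zero.
\end{theorem}

\begin{proof}
A projective module with endomorphism ring $R$ is some $P_n$, so Proposition \ref{straighten} gives surjectivity. For injectivity, it suffices to show that $\Theta_\beta P_m\cong P_n$ implies $\beta\gamma_m=\gamma_n$. Choose a finite $J$ with $m,n\in J$ and $\beta\in B(J)$. Apply Proposition \ref{straighten} to $\Theta_\beta\Lambda$, which has $P_n$ as a summand. This gives a word $\beta'\in B(J)$ not involving $s_n$ such that $\Theta_{\beta'}^{-1}\Theta_\beta\Lambda$ is projective. By Lemma \ref{faithful}, $\beta=\beta'$. Hence $\Theta_\beta P_n\cong P_n$, so $m=n$ and $\beta\gamma_m=\gamma_n$.
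\end{proof}

\subsection{The rigidity of equivalences}
Let $\ff'$ and $\ff$ be reduced chains on $I'$ and $I$. By Theorem \ref{arcs}, an $R$-linear triangle equivalence $F\colon D(\ff')\to D(\ff)$ determines an integer $d$ and a bijection $g_F\colon\Arc(I')\to\Arc(I)$ such that
\[
FX_\alpha\cong X_{g_F(\alpha)}[-d].
\]

\begin{proposition}\label{localthm}
\leavevmode
\begin{enumerate}
\item The bijection $g_F$ is a symmetry.
\item Let $g\colon\ff'\to\ff$ be a symmetry, and put $T_a=X_{g(\gamma_a)}$. The $T_a$ generate $D(\ff)$, have no morphisms of nonzero degree, and form a full subcategory $R$-linearly isomorphic to $\CC(\ff')$. They determine $g$.
\item Straight symmetries correspond to the bijective isometries $I'\to I$ that match the entries of $\ff'$ and $\ff$ up to units.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We may assume that $d=0$. Let $J\subseteq I'$ be a finite interval. By Proposition \ref{straighten}, there are $\beta\in B(I)$ and an injection $\pi\colon J\to I$ such that $F'=\Theta_\beta^{-1}F$ satisfies $F'P_a\cong P_{\pi(a)}$ for $a\in J$. By \eqref{between}, $\pi$ is monotone.

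Suppose that $c$ lies strictly between $\pi(a)$ and $\pi(a+1)$. Apply Proposition \ref{straighten} to $P_a\oplus F'^{-1}P_c\oplus P_{a+1}$. We obtain an equivalence that fixes $P_a$ and $P_{a+1}$ and takes the middle summand to some $P_e$. By \eqref{between}, $e$ lies strictly between $a$ and $a+1$, which is absurd. So $\pi$ is an isometry.

Condition (S2) follows from Lemma \ref{recognize}(3). For (S1), put $\TT=(FP_a)_{a\in J}$. Then $FX_{b\gamma_a}\cong(\TT b)_a$, and \eqref{transport} applies.

(2) For $a$ in a finite interval $J$ we have $T_a\cong\Theta_\beta P_{\pi(a)}$. So there are no morphisms of nonzero degree, and (S2) gives the conditions of Lemma \ref{recognize}. By (S1) and \eqref{transport},
\[
X_{g(b\gamma_a)}\cong(\TT b)_a .
\]
Thus the $T_a$ determine $g$, by Theorem \ref{arcs}. Since $g$ is onto, this formula also places every $P_n$ in the triangulated subcategory generated by the $T_a$.

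(3) If $g$ is straight, then \eqref{stab} and (S1) show that $T_a\cong P_{\pi(a)}$ for an isometry $\pi\colon I'\to I$. By (2), $\pi$ is onto, matches the entries, and determines $g$. Conversely, such an isometry defines a symmetry with $\beta=1$.
\end{proof}

\section{The derived Picard group of $\gr A$}\label{sec:global}

\subsection{Gluing}
We return to an arbitrary commutative noetherian base. Let $\ff'$ and $\ff$ be chains on $\ZZ$ over $R'$ and $R$.

\begin{definition}\label{braided}
A \emph{braided isomorphism} $\ff'\to\ff$ consists of an algebra isomorphism $\phi\colon R'\to R$ and symmetries $g_p\colon(\phi\ff')_p\to\ff_p$, for $p\in\Spec R$, which satisfy the following continuity condition.
\begin{enumerate}
\item[(C)] For each $n\in\ZZ$ and each $p$, there are $\alpha\in\Arc(\ZZ)$ and an open neighborhood $U$ of $p$ such that $g_q((\gamma_n)_q)=\alpha_q$ for all $q\in U$.
\end{enumerate}
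Composition is given by $(\phi,g)(\phi',g')=(\phi\phi',(g_pg'_{\phi^{-1}(p)})_p)$. For $A=R(\sigma,f)$ with chain $\ff=(\sigma^n(f))_n$, let $\Gamma(A)$ be the set of braided isomorphisms $\ff\to\ff$. Let $\Gamma_0(A)$ be the subset of those for which every $g_p$ is straight.
\end{definition}

Theorem \ref{global} will show in particular that these sets are groups. The next lemma is a patching argument of a familiar kind, going back to Quillen.

\begin{lemma}\label{glue}
Suppose that an arc $\delta(p)\in\Arc(I_p)$ is given for each $p\in\Spec R$, and that near each point $\delta$ agrees with $q\mapsto\alpha_q$ for some $\alpha\in\Arc(\ZZ)$. Then there is a compact $T\in D(\ff)$ with $T_p\cong X_{\delta(p)}$ for all $p$.
\end{lemma}

\begin{proof}
For $t\in R$, call a compact object over $R_t$ a \emph{solution} if it has the required localizations at all $p\not\ni t$. Choose $t_1,\dots,t_l$ generating the unit ideal and arcs $\alpha_j=\beta_j\gamma_{n_j}$ that represent $\delta$ on $\Spec R_{t_j}$. By Lemma \ref{forget}, $X_{\alpha_j}$ gives a solution over $R_{t_j}$.

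Choose $N$ so that no $\beta_j$ involves $s_N$. Then $\Theta_{\beta_j}$ fixes $P_N$, so $\RHom(P_N,X_{\alpha_j})\cong R$. Hence $\RHom(P_N,T)$ is an invertible module for every solution $T$. After tensoring $T$ with its inverse, we may assume that this module is free. Call such a solution \emph{normalized}.

Two normalized solutions $T,T'$ over the same ring are isomorphic. Indeed, checking locally, $M=\RHom(T,T')$ is an invertible module and the evaluation $M\otimes T\to T'$ is an isomorphism. Applying $\RHom(P_N,-)$ shows that $M$ is free.

Suppose that $t+t'$ is a unit and that $T^{(1)},T^{(2)}$ are normalized solutions over $R_t,R_{t'}$. Identify their localizations over $R_{tt'}$ with one object $T^{(12)}$. Let $T$ be the homotopy pullback of $T^{(1)}\to T^{(12)}\leftarrow T^{(2)}$ in $D(\ff)$. Then $T_t\cong T^{(1)}$ and $T_{t'}\cong T^{(2)}$. For any $Y$, the complex $\RHom(T,Y)$ is the homotopy pullback of
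\[
\RHom(T^{(1)},Y_t)\to\RHom(T^{(12)},Y_{tt'})\leftarrow\RHom(T^{(2)},Y_{t'}).
\]
This commutes with direct sums in $Y$, so $T$ is compact and is a solution over $R$.

For arbitrary $t,t'$, we can apply the last paragraph over $R_{t+t'}$. So the elements $t$ for which a solution over $R_t$ exists form an ideal. It contains all the $t_j$, and hence it contains $1$.
\end{proof}

\begin{theorem}\label{global}
There is a surjection $F\mapsto(\phi,g)$ from standard equivalences $D(\ff')\to D(\ff)$ to braided isomorphisms $\ff'\to\ff$, compatible with composition. Two equivalences have the same image if and only if they differ by $M[d]\otimes_R-$, where $M$ is an invertible $R$-module and $d\colon\Spec R\to\ZZ$ is locally constant. An equivalence takes every $P_n$ to a projective module if and only if it preserves the degrees of exceptional complexes at each prime and every $g_p$ is straight.
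\end{theorem}

\begin{proof}
Let $\phi$ be given by Theorem \ref{rk}(2). Identifying $R'$ with $R$ by $\phi$, we may assume that $F$ is $R$-linear. At each prime, $F_p$ changes degrees by some integer $d(p)$, and Proposition \ref{localthm}(1) gives a symmetry $g_p=g_{F_p}$. This construction respects composition.

Fix $n$ and $p$. By Lemma \ref{forget}, $(FP_n)_p\cong(X_\alpha)_p[-d(p)]$ for some $\alpha\in\Arc(\ZZ)$. An isomorphism of compact objects at $p$ extends to a neighborhood of $p$. So $d$ is locally constant, and (C) follows from Lemma \ref{forget} and Theorem \ref{arcs}.

To prove surjectivity, let $(\phi,g)$ be given, and again assume that $\phi$ is the identity. By (C) and Lemma \ref{glue}, there are compact objects $T_n$ with
\[
(T_n)_p\cong X_{g_p((\gamma_n)_p)}\qquad\text{for all }p.
\]
Apply Proposition \ref{localthm}(2) at each prime. It shows that $\RHom(T_a,T_b)$ is an invertible module, that $\End(T_n)=R$, and that conditions (2) and (3) of Lemma \ref{recognize} hold for $\ff'$. The $T_n$ generate $D(\ff)$: if $\RHom(T_n,Y)=0$ for all $n$, then $Y_p=0$ for all $p$.

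Tensoring the $T_n$ with invertible modules changes none of these properties. Working outward from $n=0$, we can use this freedom to make every $\Hom(T_n,T_{n+1})$ free. Lemma \ref{recognize} and Theorem \ref{rk} now give an $R$-linear standard equivalence $F$ with $FP_n\cong T_n$. We have $g_{F_p}=g_p$, since by Proposition \ref{localthm}(2) a symmetry is determined by the images of the $\gamma_a$.

The functors $M[d]\otimes_R-$ have trivial image. Conversely, let $F$ be an autoequivalence with trivial image. After a locally constant shift, $(FP_n)_p\cong(P_n)_p$ for all $n$ and $p$. Then $M_n=\Hom(P_n,FP_n)$ is invertible and $FP_n\cong M_n\otimes P_n$. Since
\[
R\cong\Hom(FP_n,FP_{n+1})\cong M_n^{-1}\otimes M_{n+1},
\]
all the $M_n$ are isomorphic. By the last part of Lemma \ref{recognize}, $F$ is $M_0\otimes_R-$.

Finally, a perfect complex is a projective module if and only if all its localizations are. By Theorem \ref{arcs}, $X_\alpha[-d]$ is projective over a local ring exactly when $d=0$ and $\alpha$ is some $\gamma_n$. This gives the last assertion.
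\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{global} with $\ff'=\ff=(\sigma^n(f))_n$. The functor $F=M[d]\otimes_R-$ determines $d$ and $M$, since $\RHom(P_0,FP_0)\cong M[d]$.
\end{proof}

When $\Spec R$ is connected, the change of degree is a homomorphism $\DPic(\gr A)\to\ZZ$, and it splits off the central subgroup generated by $[1]$. If also $\Pic R=0$, we obtain
\begin{equation}\label{split}
\DPic(\gr A)\cong\ZZ\times\Gamma(A),\qquad\Pic(\gr A)\cong\Gamma_0(A).
\end{equation}

\subsection{Classical generalized Weyl algebras}
\begin{proof}[Proof of Theorem \ref{classical}]
Here $f_n=f(z+n)$. At a point $\lambda\in Z$ with $\mm(\lambda)=(m_1,\dots,m_r)$, the reduced chain is $((z-\lambda)^{m_1},\dots,(z-\lambda)^{m_r})$ up to units. At every other prime there is only one arc. So a braided isomorphism from the chain of $A(f')$ to that of $A(f)$ consists of the following data, subject to (C):
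\begin{itemize}
\item an affine map $\theta(\lambda)=a\lambda+b$ with $\theta(Z')=Z$;
\item for each $\lambda\in Z'$, an element $g_\lambda\in\widehat B_r$ carrying $\mm'(\lambda)$ to $\mm(\theta\lambda)$.
\end{itemize}
The translations preserving $Z$ form a group $\frac1N\ZZ$, because $Z/\ZZ$ is finite and nonempty. The same is true of $Z'$. Hence $a\in\QQ^\times$, and $a=\pm1$ if $f'=f$. Give $g_\lambda$ the sign $+$ if it lies in $B_r$, and the sign $-$ otherwise.

We claim that (C) holds if and only if $g_\lambda$ has the sign of $a$ for almost all $\lambda\in Z'$. An arc in $\Arc(\ZZ)$ is a word in finitely many letters with exponent sum one. So it has the same image as $\gamma_0$ at all but finitely many closed points. It follows that (C) is equivalent to the condition that $g_\lambda$ takes the image of $\gamma_0$ to the image of $\gamma_0$ for almost all $\lambda$. Necessity is (C) at the generic point. For sufficiency, lift $g_\lambda(\gamma_n)$ by Lemma \ref{forget} and discard finitely many other points.

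Choose a $\QQ$-linear map $\ell\colon\kk\to\QQ$ with $\ell(1)=1$. It is bounded only on finite subsets of $Z$ or $Z'$. At $\lambda$, the image of $\gamma_0$ is the first vertical arc if $\ell(\lambda)\ll0$, and the last if $\ell(\lambda)\gg0$. An element of $\widehat B_r$ fixes these two arcs if its sign is $+$, and exchanges them if its sign is $-$. As $\ell(\theta\lambda)=a\ell(\lambda)+\ell(b)$, the claim follows.

If one tuple is a reordering of another, there are elements of both signs carrying the first to the second. Together with Theorems \ref{rk} and \ref{global}, this proves (3). It also gives an exact sequence
\[
1\to{\prod_{\lambda\in Z}}'\,\widehat B(\lambda)\to\Gamma(A(f))\to G\to1 .
\]
The group $G$ is an infinite group of maps $\lambda\mapsto\pm\lambda+b$ whose translation subgroup is cyclic. If $G\cong\ZZ$, the sequence splits. Otherwise $G\cong\ZZ/2*\ZZ/2$, and it suffices to lift each reflection $\theta\in G$ to an involution. On each pair $\{\lambda,\theta\lambda\}\subset Z$ of distinct points, choose $g_\lambda$ of sign $-$ and put $g_{\theta\lambda}=g_\lambda^{-1}$. At the fixed point of $\theta$, use the identity. Now \eqref{split} gives (1).

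For (2), the straight elements of $\widehat B_r$ are $1$ and $\iota$. Suppose that $\theta$ lifts to $\Gamma_0(A(f))$. For almost all $\lambda\in Z$, the tuple $\mm(\theta\lambda)$ is then $\mm(\lambda)$ if $a=1$, and its reverse if $a=-1$. By periodicity this holds for all $\lambda\in Z$, so $\theta\in G_0$. Conversely, each $\theta\in G_0$ has the lift in which every $g_\lambda$ is $1$ if $a=1$, and every $g_\lambda$ is $\iota$ if $a=-1$. These lifts form a subgroup. The kernel of $\Gamma_0(A(f))\to G_0$ consists of the families equal to $\iota$ on a finite subset of $Z_0$ and to $1$ elsewhere.
\end{proof}

\begin{example}
Let $f=z(z+\mu)$. Every $\mm(\lambda)$ is $(1)$, $(2)$ or $(1,1)$, so $Z_0=Z$ and $G=G_0\cong D_\infty$. This recovers Theorem \ref{old}. If $\mu$ is a nonzero integer, then $\widehat B(\lambda)=\widehat B_2\cong\ZZ\times\ZZ/2$, and
\[
\DPic(\gr A(f))\cong\ZZ\times\Bigl(\prod_{\lambda\in\ZZ}\ZZ\ \rtimes\ \Pic(\gr A(f))\Bigr).
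\]
For all other $\mu$, we have $\DPic(\gr A(f))\cong\ZZ\times\Pic(\gr A(f))$.

The action in the semidirect product $\ZZ_\fin\rtimes D_\infty$ matters. The subgroup $\ZZ_\fin$ is the largest normal torsion subgroup, so it is characteristic. Its coinvariants under the translations in $D_\infty$ have order $2$ if $2\mu\in\ZZ$, and order $4$ otherwise. So the abstract isomorphism with the Picard group for the Weyl algebra, stated in \cite{won}, holds exactly when $2\mu\in\ZZ$.
\end{example}

\begin{example}
Let $f=z^2(z+1)$, so that $\mm(\lambda)=(1,2)$ for $\lambda\in\ZZ$. Then $\Pic(\gr A(f))\cong\ZZ$, and Theorem \ref{old} does not extend unchanged to cubics. The missing symmetries reappear in the derived category, where $G\cong D_\infty$ and $\widehat B(\lambda)=\langle s_1\iota\rangle\cong\ZZ$.
\end{example}

\subsection{The enveloping algebra of $\mathfrak{sl}_2$}
\begin{proof}[Proof of Theorem \ref{sl2}]
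We have $U\cong R(\sigma,f)$ with $R=\kk[z,c]$, $\sigma(z)=z+1$, $\sigma(c)=c$ and $f=c-z^2$. The standard generators are $x$, $y$ and $1-2z$. Put $f_t=c-(z+t)^2$ for $t\in\kk$, and let $C_n$ be the curve $f_n=0$. For $m<n$, the curves $C_m$ and $C_n$ meet in exactly one point $p_{mn}$, which lies on no third curve. By \eqref{split}, it suffices to compute $\Gamma(U)$ and $\Gamma_0(U)$.

If $(\phi,g)\in\Gamma(U)$, then $\phi$ permutes the curves $C_n$, and so permutes the $f_n$ up to scalars. It therefore preserves their span $W=\langle1,z,c-z^2\rangle$. In $\mathbb{P}(W)$ it preserves the conic $\{[f_t]\}\cup\{[1]\}$ and fixes the point $[1]$, which corresponds to $t=\infty$. So it acts on the parameter $t$ by an affine map preserving $\ZZ$. This map determines $\phi$, since $\phi(1)=1$ and $W$ generates $R$. Thus $\phi(c)=c$ and $\phi(z)=\pm z+b$ with $b\in\ZZ$. These automorphisms translate or reverse the chain $\ff$, so they lift to a subgroup $D_\infty\subseteq\Gamma_0(U)$.

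It remains to find the elements with $\phi$ the identity. By (C), $g$ is compatible with forgetting punctures on passing from a prime to a smaller prime. At the generic point of $C_n$, the symmetry is $1$ or $\iota$; call its sign $\epsilon_n$. The symmetry at $p_{mn}$ either fixes or exchanges the two outer arcs, so $\epsilon_m=\epsilon_n$. By (C) at the zero ideal, $\epsilon_n=+$ for almost all $n$, and hence for all $n$. So $g$ is trivial except at the points $p_{mn}$. There the two labels are different, so the symmetry is $s_1^{2e_{mn}}$ for some $e_{mn}\in\ZZ$.

This symmetry moves the image of $\gamma_a$ exactly when $e_{mn}\ne0$ and $m<a\le n$. Let $\Sigma_a$ be the set of such points $p_{mn}$. The locus where two elements of $\Arc(\ZZ)$ have the same image is open, since an equality of words uses finitely many relations. So (C) forces $\Sigma_a$ to be closed. As it consists of closed points, it is finite.

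Conversely, suppose that every $\Sigma_a$ is finite. Away from $\Sigma_a$, condition (C) for $\gamma_a$ holds with $\alpha=\gamma_a$. At $p\in\Sigma_a$, lift $g_p(\gamma_a)$ to $\alpha\in\Arc(\ZZ)$. A pure braid on two strands becomes trivial when either strand is forgotten, so $\alpha_q=(\gamma_a)_q$ for all $q\subsetneq p$. Hence $p$ is an isolated point of the closed set where $\alpha$ and $\gamma_a$ differ, and (C) holds on a small neighborhood of $p$.

The elements with $\phi$ the identity therefore form the group $L$, and only the zero family is straight. So $\Gamma(U)\cong L\rtimes D_\infty$ and $\Gamma_0(U)\cong D_\infty$.
\end{proof}

\end{document}
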